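\documentclass[a4paper,11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\cP}{\mathcal P}

\begin{document}
\title[The critical cubic Dirac equation on curved space-times]{The cubic Dirac equation on asymptotically flat space-times: scattering in the critical space $H^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove small data global well-posedness and scattering in the critical space $H^1(\R^3)$ for the massive Soler and Thirring models on small, time-dependent, long-range perturbations of Minkowski space. The perturbation need only decay like $|x|^{-\rho}$ with $\rho>1/2$. The previous result, due to Herr and Hong, requires data in $H^s$ with $s>1$, and $\rho=1$. The main tool is a global bilinear null form estimate without loss, which replaces the false $L^2_tL^\infty_x$ Strichartz estimate. For cubic terms without null structure we reach $H^1$ up to a logarithm, and we show that a smooth $H^1$ theory is in general impossible.
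\end{abstract}
\maketitle

\section{Introduction}

\subsection{Setting}
Let $\alpha^1,\alpha^2,\alpha^3,\beta$ be pairwise anticommuting Hermitian $4\times4$ matrices with square $\mathrm{Id}$, and let $m>0$. Let $G(t,x)$ be a smooth real symmetric $3\times3$ matrix and $W(t,x)$ a smooth Hermitian $4\times4$ matrix. We assume that for some $\rho>1/2$, for $\ell=0,1$ and all $\gamma$,
\begin{equation}\label{hyp}
|\partial_t^\ell\partial_x^\gamma(G-\mathrm{Id})|\le\ep C_\gamma\jb x^{-\rho-\ell-|\gamma|},\qquad
|\partial_t^\ell\partial_x^\gamma W|\le\ep C_\gamma\jb x^{-1-2\rho-|\gamma|}.
\end{equation}
Throughout, $\ep$ is small in terms of $m$, $\rho$, finitely many $C_\gamma$, and the Sobolev index in use. No decay or convergence in time is assumed. With $D=-i\partial$, $e=G^{1/2}$ and $A^j=\sum_a\alpha^ae_{aj}$, put
\[
H=\tfrac12(A^jD_j+D_jA^j)+m\beta+W,\qquad L=i\partial_t-H .
\]
Solutions of $Lu=0$ are called \emph{free waves}, and $U(t,t')$ is their unitary propagator. We study
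\begin{equation}\label{NLD}
L\psi=\mathcal N(\psi),\qquad\psi(0)=\psi_0,
\end{equation}
where $\mathcal N(\psi)$ is a finite sum of terms $\kappa(t,x)(\psi^\dagger B_1\psi)B_2\psi$. Here $B_1,B_2$ are constant matrices, and $\partial_t\kappa$ and all $\partial_x^\gamma\kappa$ are bounded. A constant matrix is \emph{null} if it anticommutes with $\alpha^1,\alpha^2,\alpha^3$. We call $\mathcal N$ null if all its matrices are null. The Soler term $(\psi^\dagger\beta\psi)\beta\psi$ is null. So is the Thirring term, by the Fierz identity
\[
|\psi|^2\psi-\sum_a(\psi^\dagger\alpha^a\psi)\alpha^a\psi=(\psi^\dagger\beta\psi)\beta\psi+(\psi^\dagger\beta'\psi)\beta'\psi,\qquad\beta'=\beta\alpha^1\alpha^2\alpha^3 .
\]

This setting contains the covariant Dirac equation of the metric $g=-dt^2+g_{jk}(t,x)dx^jdx^k$, provided $G=(g^{jk})$ satisfies the first bound in \eqref{hyp} for $\ell\le2$. To see this, use the frame $E_0=\partial_t$, $E_a=e_{aj}\partial_j$. The Dirac operator is $\gamma^A(E_A+\frac12\operatorname{div}E_A)$ plus a constant multiple of $\gamma^A\gamma^B\gamma^C$ contracted with the totally antisymmetric part of $g([E_A,E_B],E_C)$. Multiplying the spinor by $(\det g_{jk})^{1/4}$ turns the equation into \eqref{NLD}, with $W$ coming from the last term and $\kappa$ a multiple of $\det e$. The parts of $g([E_A,E_B],E_C)$ that are linear in $e-\mathrm{Id}$ are $\pm\partial_te_{ab}$ and $\partial_ae_{bc}-\partial_be_{ac}$. Their antisymmetrisations vanish because $e$ is symmetric. Hence $W$ is a sum of terms $F(e)(e-\mathrm{Id})\partial_{t,x}e$ with $F$ smooth, and it satisfies \eqref{hyp}.

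\subsection{Previous results}
In Minkowski space, Machihara, Nakanishi and Ozawa \cite{MNO} proved small data scattering in $H^s$ for $s>1$. The critical space $H^1$ was reached with extra angular regularity in \cite{MNNO}. Without it, Bejenaru and Herr \cite{BH} reached $H^1$ for the Soler model. See \cite{BC} for $m=0$, \cite{CH} for estimates uniform in $m$, and \cite{CHN} for large solutions.

On curved backgrounds, non-endpoint Strichartz estimates for static metrics are in \cite{CSM}. The lowest regularity so far is due to Herr and Hong \cite{HH}. They prove global Strichartz estimates for half Klein--Gordon equations, excluding $L^2_tL^\infty_x$ in three dimensions. They deduce small data scattering for the cubic Dirac equation when
\[
s>1,\qquad\rho=1 .
\]
Their model nonlinearity is $|\psi|^2\psi$, and their argument applies to every cubic term. Cho \cite{Cho} pointed out a gap in the half-wave reduction of an earlier version of \cite{HH}. He gave an independent proof for $\rho>7/2$ and $s>1+\frac5{2(\rho-1)}$. Hong \cite{Hong} treats very regular, compactly supported data. We use no result from these three papers.

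The null form estimates of Klainerman and Machedon \cite{KM} have versions for scalar waves with variable coefficients on bounded time intervals \cite{SS,Ta,KR}. I know of no earlier global estimate of this kind under long-range hypotheses such as \eqref{hyp}, and of no earlier result for \eqref{NLD} with general $H^1$ data on a curved background.

\subsection{New results}
\begin{thm}[Critical regularity]\label{thm1}
Assume \eqref{hyp} and let $\mathcal N$ be null. For every sufficiently small $\psi_0\in H^1(\R^3)$, equation \eqref{NLD} has a global solution $\psi\in C(\R;H^1)$. It is unique in a small ball of the space $X$ defined in Section~\ref{s:nl}, and it depends real-analytically on $\psi_0$. There are $\psi_\pm\in H^1$ such that
\[
\|\psi(t)-U(t,0)\psi_\pm\|_{H^1}\to0\qquad\text{as }t\to\pm\infty .
\]
\end{thm}

Let $P_\lambda$, $\lambda=1,2,4,\dots$, be the inhomogeneous Littlewood--Paley projections.

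\begin{thm}[Estimates at the forbidden endpoint]\label{thm2}
Assume \eqref{hyp}. Let $s\in\R$ and let $B$ be null. All free waves $u,\psi$ satisfy, globally in time,
\begin{align}
\|u\|_{L^\infty H^s}+\|u\|_{L^4B^{s-1/2}_{4,2}}&\lesssim\|u(0)\|_{H^s},\label{str}\\
\|P_\lambda u\|_{L^2L^\infty}&\lesssim\lambda^{1-s}(\log2\lambda)^{1/2}\|u(0)\|_{H^s},\label{log}\\
\|\psi^\dagger Bu\|_{L^2(\R^{1+3})}&\lesssim\|\psi(0)\|_{L^2}\|u(0)\|_{H^1}.\label{bil}
\end{align}
The bounds \eqref{str} and \eqref{log} also hold for solutions of $D_tu\pm\Op\big((m^2+G\xi\cdot\xi)^{1/2}\big)u=0$.
\end{thm}

The Strichartz estimates of \cite{HH} give \eqref{log} with a small power of $\lambda$ in place of the logarithm.

\begin{thm}[No null structure]\label{thm3}
Put $\|f\|_{\mathcal B}=\sum_\lambda\lambda(\log2\lambda)^{1/2}\|P_\lambda f\|_{L^2}$, so that $H^s\subset\mathcal B$ for all $s>1$.
\begin{enumerate}
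\item Assume \eqref{hyp}. For arbitrary $\mathcal N$ and small $\psi_0\in\mathcal B$, equation \eqref{NLD} has a unique small solution in $C_b(\R;\mathcal B)\cap L^2L^\infty$. It scatters to free waves in $\mathcal B$. If also $\psi_0\in H^s$ with $s>1$, it is bounded and scatters in $H^s$.
\item For $\mathcal N=\pm|\psi|^2\psi$ in Minkowski space, the map $\psi_0\mapsto\psi(1)$ has no extension to a neighbourhood of $0$ in $H^1$ that is $C^3$ with values in $H^1$.
\end{enumerate}
\end{thm}

So Theorem~\ref{thm1} is false without a structural hypothesis on $\mathcal N$. Our decay assumption is weaker than those of the Dirac theorems in \cite{HH,Cho}. On the other hand, we use a finite but unspecified number of spatial derivatives of the metric, whereas the Dirac theorem of \cite{HH} is stated with four. Also, \cite{Cho} uses one time derivative fewer and allows non-Hermitian $W$.

\subsection{Method}
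After proving local energy decay, we write free waves as outgoing and incoming oscillatory integrals. The phases are of Isozaki--Kitada type \cite{IK}, and errors are absorbed by local energy decay as in Metcalfe--Tataru \cite{MT}. We allow the profiles to vary in $U^2$, so no transport equation is needed.

On unit time intervals, \eqref{bil} follows from the known method of plane waves and fluxes through null hypersurfaces, cf.\ \cite{KR}. The main new step is the summation over time. In the $TT^*$ kernel for $L^2L^\infty$ at frequency $\lambda$, each dyadic time scale $T$ between $\lambda^{-1}$ and a power of $\lambda$ contributes $O(1)$. We show that the flux of the Dirac current through one light cone improves this to $O((\lambda T)^{-c})$ for the null form. The same bound lets us take one factor in $V^2$; placing the two factors in different atomic spaces is an idea used in \cite{CH}. A normal form in the sense of Shatah \cite{Sh} removes the one remaining interaction.

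\section{Notation and standard tools}
We rescale so that $m=1$, and we decrease $\rho$ so that $1/2<\rho<1$. Put
\[
\delta=\tfrac12(\rho-\tfrac12),\qquad\sigma=\tfrac12+\delta,\qquad\text{so that}\qquad1+\rho=\sigma+(1+\delta).
\]
An unlabelled norm of a function is its $L^2_{t,x}$ norm. We write $\Lambda=\jb D$, $|\xi|_G^2=G\xi\cdot\xi$ and $\omega=(1+|\xi|_G^2)^{1/2}$. The symbol of $P_\lambda$ is $\chi_\lambda$. We split $P_1=\sum_{\mu\le1}\dot P_\mu$ dyadically, with $\dot P_\mu$ supported in $\mu/2\le|\xi|\le2\mu$. We use the elementary fact that, for $0<s<j$,
\begin{equation}\label{besov}
\|g_\lambda\|_{W^{i,p}}\le c_\lambda\lambda^{i-s}\ \ (i=0,j)\quad\Longrightarrow\quad\Big\|\sum_\lambda g_\lambda\Big\|_{B^s_{p,2}}\lesssim\|c\|_{\ell^2}.
\end{equation}

\subsection*{Calculus}
The class $S^{k,l}$ is defined by $|\partial_x^\gamma\partial_\xi^\nu p|\lesssim\jb\xi^{k-|\nu|}\jb x^{l-|\gamma|}$, uniformly in time. We use the Kohn--Nirenberg quantisation and write $\Psi^{k,l}=\Op S^{k,l}$. Let $\phi$ be real with $\phi-x\cdot\xi-\phi_1(\xi)\in\ep S^{1,1}$. Here $\phi_1$ is any real function; it only contributes a unitary factor. Put
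\[
\F_bf(x)=(2\pi)^{-3/2}\int e^{i\phi(x,\xi)}b(x,\xi)f(\xi)\,d\xi .
\]
We use the following facts from \cite{Cor}, for scalar $c\in S^{0,0}$ and $a\in S^{1,0}$.
\begin{itemize}
\item[(F1)] If $b\in S^{k,0}$, then $\F_b:L^2\to H^{-k}$ is bounded.
\item[(F2)] If $b\in S^{k,0}$, then $\F_b\F_c^*\in\Psi^{k,0}$. Modulo $S^{k-1,-1}$, its symbol at $(x,\nabla_x\phi)$ is $b\bar c/|\det\partial_x\partial_\xi\phi|$.
\item[(F3)] $\Op(a)\F_c=\F_{c'}$, where $c'=ac+a_\xi\cdot D_xc-\frac i2\operatorname{tr}(a_{\xi\xi}\phi_{xx})c$ modulo $S^{-1,-2}$. Here $a$ and its derivatives are evaluated at $(x,\nabla_x\phi)$.
\end{itemize}

\subsection*{Atomic spaces}
Consider functions of time with values in a Hilbert space. A $U^p$ atom is a right-continuous step function $\sum1_{I_k}f_k$ with $\sum\|f_k\|^p\le1$, and $U^p$ is the associated atomic space. The space $V^2$ consists of the bounded right-continuous functions of finite $2$-variation. The following facts are in \cite[\S2]{HHK}. Right-continuous functions of bounded variation lie in $U^2$. We have $U^2\subset V^2\subset U^4$, and all these functions have limits at $\pm\infty$. For $g\in L^1H^1$,
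\begin{equation}\label{dual}
\Big\|\int_0^tg\Big\|_{U^2(H^1)}\lesssim\sup\Big\{\Big|\int\jb{g,f}\,dt\Big|:\|f\|_{V^2(H^{-1})}\le1\Big\}.
\end{equation}
For disjoint intervals, $\|\sum1_If_I\|_{U^2}^2\le\sum\|f_I\|_{U^2}^2$. This follows by writing each normalised $f_I$ as an average of atoms and taking the product measure. We denote by $U^2_s$ and $V^2_s$ the spaces of functions $U(t,0)f(t)$ with $f\in U^2(H^s)$ and $f\in V^2(H^s)$.

In Sections \ref{s:led}--\ref{s:bil} we work with $H^\infty$ data on $J=[-T_*,T_*]$, $T_*\in\mathbb N$. No constant depends on $T_*$, so the estimates extend to $\R$ and to all data.

\section{Local energy decay}\label{s:led}
Call $Q$ \emph{short range} if $Q=Q^jD_j+Q^0$ with $Q^j\in\ep\Psi^{0,-1-\rho}$ and $Q^0\in\ep\Psi^{0,-1-2\rho}$. Since $\rho<1$, it is equivalent to require the form $D_jQ^j+Q^0$. Put
\[
Z(v)=\|\jb x^{-\sigma}\nabla v\|+\|\jb x^{-1-\delta}v\|.
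\]
For short range $Q$ we have
\begin{equation}\label{sr}
\|\jb x^{1+\delta}Qv\|\lesssim\ep Z(v),\qquad\|\jb x^{-1-\delta}\Lambda v\|\lesssim Z(v).
\end{equation}
The operator $H$ has the following two properties.
\begin{itemize}
\item[(H1)] $H=H_\flat+H^jD_j+H^0$, where $H_\flat$ is a Fourier multiplier of order one, $H^j\in\ep\Psi^{0,-\rho}$ and $H^0\in\ep\Psi^{0,-1-\rho}$.
\item[(H2)] The operators $H^2-(D_jG^{jk}D_k+1)$, $\dot H$ and $(H-H^*)\Lambda$ are short range.
\end{itemize}
Indeed, $H=H^*$, $A^jA^k+A^kA^j=2G^{jk}$, and $A^jD_j+D_jA^j$ anticommutes with $\beta$.

Call $M$ \emph{admissible of order $s$} if it is a scalar Fourier multiplier in $\Psi^{s,0}$, or if $s=1$ and $M=H$. Define
\[
[\psi]^2=\|\psi\|_{L^\infty L^2}^2+\|\psi^\dagger L\psi\|_{L^1_{t,x}} .
\]

\begin{prop}\label{led}
Let $u$ be a free wave with $\|u(0)\|_{H^s}=1$, and let $M$ be admissible of order $s$. Put $v=\Lambda^{s-1}u$, $v_\mu=\dot P_\mu v$ and $w=\jb{\mu x}$. Then
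\begin{gather}
\|u\|_{L^\infty H^s}+Z(v)+[Mu]\lesssim1,\label{led1}\\
\mu\|w^{-\sigma}(v_\mu,\partial_tv_\mu)\|+\mu^{-1}\|w^\sigma(\partial_t^2+1+G^{jk}D_jD_k)v_\mu\|\lesssim1\qquad(\mu\le1).\label{led2}
\end{gather}
\end{prop}

\begin{proof}
Let $E=\|u\|_{L^\infty H^s}$ and $Z=Z(v)$. Both are finite because $J$ is bounded.

\emph{Energy.} By (H1) and (H2), $L(Mu)$ is a short range operator applied to $v$. By \eqref{sr}, $\iint|Mu||LMu|\lesssim\ep Z^2$. Taking $M=\Lambda^s$ gives
\begin{equation}\label{en}
E^2\lesssim1+\ep Z^2 .
\end{equation}
Let $\cP=\partial_t^2+D_jG^{jk}D_k+1$. Since $-\partial_t^2u=H^2u+i\dot Hu$, we have $\cP v=Qv$ with $Q$ short range.

\emph{A Morawetz inequality.} For $R\ge1$ let $r=(R^2+|x|^2)^{1/2}$. Then $\nabla^2r\ge R^2r^{-3}$ and $\Delta^2r=-15R^4r^{-7}\le0$. The operator $Y=\nabla r\cdot\nabla+\frac12\Delta r$ is antisymmetric. Integration by parts gives, for any $f$,
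\[
\frac d{dt}\operatorname{Re}\jb{\partial_tf,Yf}=\operatorname{Re}\jb{\cP f,Yf}-\int\Big(\nabla^2r(\nabla f,\nabla\bar f)-\tfrac14\Delta^2r\,|f|^2\Big)+\mathrm{Err},
\]
where $|\mathrm{Err}|\lesssim\ep\int\jb x^{-1-\rho}(|\nabla f|+|f|/r)^2$. Integrate in time, multiply by $(\mu R)^{-2\delta}$, and sum over dyadic $R\ge1/\mu$. With $d=|\nabla f|+\mu w^{-1}|f|$ this gives
\begin{equation}\label{mor}
\mu\|w^{-\sigma}\nabla f\|^2\lesssim\|\partial_tf\|_{L^\infty L^2}\|d\|_{L^\infty L^2}+\iint|\cP f|\,d+\ep\iint\jb x^{-1-\rho}d^2 .
\end{equation}
Taking $\mu=1$ and $f=v$, we obtain
\begin{equation}\label{hi}
\|\jb x^{-\sigma}\Lambda(1-P_1)v\|\lesssim\|\jb x^{-\sigma}\nabla v\|\lesssim E+\ep^{1/2}Z .
\end{equation}

\emph{Low frequencies.} Let $\mathcal K$ be any operator whose kernel is $O(\mu^3\jb{\mu(x-y)}^{-N})$ for all $N$. For $0\le k<3/2$, the quadratic mean of $\jb x^{-k}$ over a cube of side $1/\mu$ is $O(\mu^kw^{-k})$. Decomposing into such cubes gives, for each fixed $l$,
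\begin{equation}\label{bern}
\|w^{l+k}\mathcal K(\jb x^{-k}f)\|+\|w^{l+k}\jb x^{-k}\mathcal Kf\|\lesssim\mu^k\|w^lf\|.
\end{equation}
Note also that $\mu\jb x\le w\le\jb x$. With $h=G-\mathrm{Id}$ and $Q=D_jQ^j+Q^0$,
\[
\cP v_\mu=\dot P_\mu D_j\big(Q^j+(D_kh^{jk})\big)v+\dot P_\mu Q^0v+(D_jh^{jk})D_kv_\mu+[h^{jk},D_jD_k\dot P_\mu]v .
\]
We claim that each of the four terms, multiplied by $w^\sigma$, has norm $O(\ep\mu Z)$. For the first two terms use \eqref{bern} with $k=0$ and $k=1$. For the third, \eqref{bern} with $k=1+\delta$ gives the bound
\[
\ep\|\jb x^{-1-\delta}\nabla v_\mu\|\lesssim\ep\mu^{2+\delta}\|w^{-1-\delta}v\|\le\ep\mu Z .
\]
For the fourth, use
\[
|h(x)-h(y)|\lesssim\ep(\jb x^{-\rho}+\jb y^{-\rho})\jb{\mu y}^{-1}\jb{\mu(x-y)} .
\]
This follows from the mean value theorem if $|y|\ge\max(1/\mu,2|x-y|)$, and is trivial otherwise. Then \eqref{bern} with $k=\rho$ gives the bound $\ep\mu^{2+\rho}\|w^{-1-\delta}v\|\le\ep\mu Z$. This proves the claim.

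Let $Z_\mu=\mu\|w^{-\sigma}v_\mu\|\approx\|w^{-\sigma}\nabla v_\mu\|$. Apply \eqref{mor} to $v_\mu$, and estimate its last term by \eqref{bern} with $k=(1+\rho)/2\ge\sigma$. We get
\[
\mu Z_\mu^2\lesssim\mu E^2+\ep\mu ZZ_\mu+\ep\mu^{1+\rho}Z_\mu^2 .
\]
Thus $Z_\mu\lesssim E+\ep Z$. By \eqref{bern}, $\|\jb x^{-1-\delta}v_\mu\|\lesssim\mu^\delta Z_\mu$. Summing in $\mu$ and using \eqref{hi}, we obtain $Z\lesssim E+\ep^{1/2}Z$. Together with \eqref{en}, this proves \eqref{led1}.

We have also proved \eqref{led2}, except for the bound on $\partial_tv_\mu$. By (H1) and $\rho\ge\sigma$, we have $\|i\partial_tv-H_\flat v\|\lesssim Z$. So that bound follows from the one for $v_\mu$.
\end{proof}

\section{Outgoing representation of free waves}

\subsection{A scalar model}
Let $a=a_0(\xi)+a_1(t,x,\xi)$ be real. Assume that $a_1\in\ep S^{1,-\rho}$, and that $a_0\in S^{1,0}$ is radial with radial derivative $\approx1$ on $|\xi|\ge1/32$. Fix a unit vector $\theta$ and put
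\begin{gather*}
\Omega_k=\{x:x\cdot\theta+1>k\jb x\}\qquad(0<k<1),\\
\Gamma=\{\xi:\xi\cdot\theta>\max(|\xi|/4,1/16)\},\qquad\Gamma'=\{\xi:\xi\cdot\theta\ge|\xi|/3,\ |\xi|\ge1/5\}.
\end{gather*}
The sets $\Omega_k$ and $\Gamma$ are convex, and $0\in\Omega_k$. Since $\Omega_k$ is the slice $\{(x,1)\}$ of a convex cone in $\R^4$, we have:
\begin{itemize}
\item[(G1)] If $x\in\Omega_k$ and $\xi\cdot\theta\ge k|\xi|$, then $x+\xi\in\Omega_k$ and $\jb{x+\xi}\approx\jb x+|\xi|$.
\item[(G2)] If $k'<k$, $x\in\Omega_k$ and $y\notin\Omega_{k'}$, then $|x-y|\gtrsim\jb x+\jb y$.
\end{itemize}

\begin{lem}\label{phase}
There is a solution $\phi$ of $\partial_t\phi+a(t,x,\nabla_x\phi)=0$ on $J\times\Omega_{1/8}\times\Gamma$ with
\begin{equation}\label{ph}
|\partial_x^\gamma\partial_\xi^\nu\nabla_{t,x}(\phi-x\cdot\xi+ta_0(\xi))|\lesssim\ep\jb x^{-\rho-|\gamma|}|\xi|^{1-|\nu|}.
\end{equation}
Let $\phi$ belong to $a=\omega$, and $\phi^0$ to $a=|\xi|_G$ (smoothed near $\xi=0$). Then $\phi^0$ is homogeneous of degree one in $\xi$, and
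\begin{equation}\label{ph0}
|\partial_\xi^\nu\nabla_{t,x}(\phi-\phi^0)|\lesssim|\xi|^{-1-|\nu|}.
\end{equation}
\end{lem}

\begin{proof}
We solve Hamilton's equations on $[t,T_*]$ with $X(t)=x$ and $\Xi(T_*)=\xi$. Let $d(\tau)=\jb x+\tau-t$, and write
\[
X=x+(\tau-t)\nabla a_0(\xi)+d(\tau)Y_1,\qquad\Xi=\xi+|\xi|Y_2 .
\]
The equations become
\[
Y_1=d(\tau)^{-1}\int_t^\tau(a_\xi-\nabla a_0(\xi))\,d\tau',\qquad Y_2=|\xi|^{-1}\int_\tau^{T_*}a_x\,d\tau' .
\]
For $Y$ small in the supremum norm, (G1) gives $\jb X\approx d$. The first right side is then $O(\ep+\|Y_2\|_\infty)$. Its Lipschitz constants in $Y_1$ and $Y_2$ are $O(\ep)$ and $O(1)$. The second right side is $O(\ep\jb x^{-\rho})$. The same bound holds for all its derivatives in $Y$ and its normalised derivatives $\jb x\partial_x$, $|\xi|\partial_\xi$. The corresponding derivatives of the first right side are bounded.

So the map is a contraction on $\{\|Y_1\|_\infty\le\ep^{1/4},\ \|Y_2\|_\infty\le\ep^{3/4}\}$ for the norm $\ep^{1/2}\|Y_1\|_\infty+\|Y_2\|_\infty$. Its differential is within $O(\ep)$ of a bounded nilpotent operator. Hence all normalised derivatives of the fixed point are bounded. By the second equation, those of $Y_2$ are $O(\ep\jb x^{-\rho})$.

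Put $\phi=X(T_*)\cdot\xi-\int_t^{T_*}(\Xi\cdot\dot X-a)\,d\tau$. The first variation formula gives $\nabla_x\phi=\Xi(t)$ and the eikonal equation. This proves \eqref{ph}. Homogeneity of $\phi^0$ follows from uniqueness of the fixed point. For \eqref{ph0}, apply the construction to $a=(\varsigma+|\xi|_G^2)^{1/2}$, $0\le\varsigma\le1$, and treat $|\xi|^2\partial_\varsigma$ as one more normalised derivative.
\end{proof}

Choose $c=c_1(x)c_2(\xi)\in S^{0,0}$, equal to $1$ on $\Omega_{1/4}\times\Gamma'$ and supported in $\Omega_{1/6}\times\Gamma$, with room for a slightly larger cutoff of the same kind. By \eqref{ph}, the function $\phi(t,x,\xi)-\phi(t,0,\xi)-x\cdot\xi$ obeys the bounds of $\ep S^{1,1-\rho}$. Multiplying it by the larger cutoff extends $\phi$ from a neighbourhood of $\operatorname{supp}c$ to a global phase. Then (F1)--(F3) apply uniformly in $t$.

\begin{prop}\label{rep}
Let $p\in S^{-1,0}$ be a matrix symbol supported in $\{x\in\Omega_{1/2},\ \xi\cdot\theta\ge|\xi|/2,\ |\xi|\ge1/4\}$. Put
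\[
b=p(t,x,\nabla_x\phi)\,|\det\partial_x\partial_\xi\phi|,
\]
which is supported in $\Omega_{1/2}\times\Gamma'$. Suppose that $(D_t+\Op(a))v=F$ and
\[
\|v\|_{L^\infty L^2}+\|\jb x^{-\sigma}v\|+\|\jb x^\sigma F\|\le1 .
\]
Then
\begin{equation}\label{repf}
\Op(p)v=\F_b(t)f(t)+r,\qquad\|f\|_{U^2(L^2)}+\|r\|_{L^2H^2\cap L^\infty H^1}\lesssim1 .
\end{equation}
\end{prop}

\begin{proof}
The $L^\infty H^1$ bound follows from the bound on $f$ and (F1). Let $f_0=\F_c^*v$. By (F2), $\Op(p)v-\F_bf_0\in\Psi^{-2,-1}v$, which is bounded in $L^2H^2$.

We have $\Op(a)^*-\Op(a)\in\Psi^{0,-1-\rho}$. By (F3), \eqref{ph} and the eikonal equation,
\[
(D_t+\Op(a)^*)\F_c=\F_{q'}+\F_{q''},\qquad q'\in S^{0,-1-\rho},\qquad q''=a_\xi\cdot D_xc\in S^{0,-1}.
\]
The symbol $q''$ vanishes for $x\in\Omega_{1/4}$. Therefore
\begin{equation}\label{prof}
f_0(t)=f_0(T_*)-i\int_t^{T_*}\big(\F_c^*F-\F_{q'}^*v-\F_{q''}^*v\big)\,d\tau .
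\end{equation}
We put the constant $f_0(T_*)$ into $f$.

Let $\tau\ge t$ and $\mathcal D=\jb x+\jb y+\tau-t$. Suppose that $q(y,\xi)\in S^{0,0}$ is supported either in $y\notin\Omega_{1/4}$, or in $\jb y\le c_0(\tau-t)$ with $c_0$ small. We claim that the kernel of $\F_b(t)\F_q(\tau)^*$ and its $x$-derivatives are $O(\mathcal D^{-N})$ for all $N$. Indeed, the $\xi$-gradient of its phase is
\[
x+(\tau-t)\nabla a_0(\xi)-y+O(\ep\mathcal D).
\]
By (G1) and (G2) with $k=1/3$, this has size $\gtrsim\mathcal D$. Derivatives of order $\nu$ are $O(\mathcal D|\xi|^{1-|\nu|})$, so integration by parts proves the claim. After integration in $\tau$, such kernels map $L^2_{t,x}$ to $L^2H^2$. In particular the $q''$ term in \eqref{prof} contributes only to $r$.

The other two terms have the form $\int_t^{T_*}\F_q^*g\,d\tau$ with $q\in S^{0,-\sigma}$ and $\|g\|\le1$. Split $q=\sum q_R$ dyadically, with $\jb y\approx R$ on the support of $q_R$. Then $R^\sigma q_R$ is bounded in $S^{0,0}$. For each $R$, partition $J$ into intervals $I$ of length $CR$, with $C$ large (the last may be shorter). For $t\in I$, split the integral at $t_I=\min(T_*,\sup I+CR)$.

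By the claim, the part over $[t_I,T_*]$ contributes $O(R^{-\sigma})$ to $r$. The part over $[t,t_I]$ is a function of $t\in I$. Its supremum and total variation are $O(R^{1/2-\sigma}\|g\|_{L^2([\inf I,t_I]\times\R^3)})$. Square summing over $I$ gives the $U^2$ bound $O(R^{-\delta})$. Both bounds are summable in $R$.
\end{proof}

\subsection{Application to free waves}\label{s:app}
Let $u$ and $v$ be as in Proposition~\ref{led}. Given $x$ and $\xi$, choose $\iota=\pm1$ with $\iota\xi\cdot x\ge0$, and let $\theta$ bisect the angle between $x$ and $\iota\xi$. Then $x\cdot\theta+1\ge0.7\jb x$ and $\iota\xi\cdot\theta\ge0.7|\xi|$. By compactness there are finitely many scalar symbols $p_{\theta,\iota}\in S^{0,0}$ that sum to $1$ for $|\xi|\ge1/2$ and are supported in
\[
\{x\in\Omega_{1/2},\ \iota\xi\cdot\theta\ge|\xi|/2,\ |\xi|\ge1/4\}.
\]
Below we meet both operators $D_t\pm\Op(a)$. Complex conjugation replaces $(\alpha,\beta,W)$ by $(\bar\alpha,-\bar\beta,-\bar W)$, and time reversal replaces it by $(-\alpha,-\beta,-W)$. Both operations preserve our hypotheses and the null condition. They permute the four choices of $(\pm,\iota)$ transitively, so we only discuss $(+,+)$.

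\emph{High frequencies.} Let $\Pi_\pm=\frac12(1\pm(A\cdot\xi+\beta)/\omega)$ and $v_\pm=\Op(\Pi_\pm)\Lambda(1-P_1)v$. We have $\Pi_\pm(A\cdot\xi+\beta)=\pm\omega\Pi_\pm$, and every derivative of a coefficient has spatial order $-1-\rho$. Hence
\[
(D_t\pm\Op(\omega))v_\pm\in\Psi^{0,-1-\rho}\Lambda v .
\]
By \eqref{sr}, \eqref{led1} and \eqref{hi}, Proposition~\ref{rep} applies to $v_\pm$ with $a=\omega$. For a scalar multiplier $\chi(\xi)\in S^{0,0}$,
\begin{equation}\label{hirep}
\chi(D)(1-P_1)v=\sum_{\pm,\theta,\iota}\Op\big(\chi\jb\xi^{-1}p_{\theta,\iota}\Pi_\pm\big)v_\pm+\Psi^{-2,-1}\Lambda(1-P_1)v .
\end{equation}
The last term obeys the bounds for $r$. So the left side is a finite sum of terms \eqref{repf}, whose amplitudes satisfy
\begin{equation}\label{pol}
b=\Pi_+(t,x,\nabla_x\phi)\,b .
\end{equation}

\emph{Low frequencies.} Put $\tilde v(t,x)=\mu^{-3/2}v_\mu(t,x/\mu)$ and $\tau=\mu^2t$. Let $\chi_0$ be a bump function equal to $1$ on $|x|\le1$ and supported in $|x|\le2$. Put
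\[
\tilde G=\mathrm{Id}+(1-\chi_0(x))\big(G(t,x/\mu)-\mathrm{Id}\big).
\]
Then $\tilde G-\mathrm{Id}\in\ep S^{0,-\rho}$ and $\partial_t\tilde G\in\ep S^{0,-1-\rho}$, uniformly in $\mu$. By \eqref{led2},
\[
(\partial_t^2+1+\mu^2\tilde G^{jk}D_jD_k)\tilde v=\mu^2F,\qquad\|\jb x^{-\sigma}(\tilde v,\partial_t\tilde v)\|_{L^2_{\tau,x}}+\|\jb x^\sigma F\|_{L^2_{\tau,x}}\lesssim1 .
\]
Define $a$ by $1+\mu^2a=(1+\mu^2\tilde G\xi\cdot\xi)^{1/2}$ for $|\xi|\le8$, and extend it to a symbol of the model class. Then $a_0$ is uniformly convex on $|\xi|\le8$.

Let $\mathcal O=1+\mu^2\Op(a)$. Since $\tilde v$ has frequencies in $[1/2,2]$,
\[
\mathcal O^2\tilde v-(1+\mu^2\tilde G^{jk}D_jD_k)\tilde v\in\mu^4\Psi^{0,-1-\rho}\tilde v,\qquad\dot{\mathcal O}\tilde v\in\mu^2\Psi^{0,-1-\rho}\tilde v .
\]
The functions $\tilde v_\pm=e^{\pm it}(\mathcal O\mp D_t)\tilde v$ satisfy
\[
(D_\tau\pm\Op(a))\tilde v_\pm=\mu^{-2}e^{\pm it}\big(\pm(\partial_t^2+\mathcal O^2)-i\dot{\mathcal O}\big)\tilde v .
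\]
So Proposition~\ref{rep} applies to them in the time variable $\tau$. Also $e^{-it}\tilde v_++e^{it}\tilde v_-=2\mathcal O\tilde v$. We invert $\mathcal O$ to leading order on $1/2\le|\xi|\le2$ and argue as in \eqref{hirep}. Up to the factors $e^{\mp it}$, this writes $\tilde v$ as a finite sum of terms \eqref{repf} with $b$ supported in $|\xi|\le5$.

\section{Proof of the Strichartz estimates}
Write $z=(t,x)$, $z'=(t',y)$, $T=|t-t'|$ and $N=\lambda T$. Let $a=\omega$, and let $b\in S^{-1,0}$ be supported in $\Omega_{1/2}\times\Gamma'$. The kernel of $\F_b(t)\F_b(t')^*$ is $\sum_\lambda K_\lambda$, where
\[
K_\lambda(z,z')=(2\pi)^{-3}\int e^{i\Phi}b(z,\xi)b(z',\xi)^*\chi_\lambda(\xi)\,d\xi,\qquad\Phi=\phi(z,\xi)-\phi(z',\xi).
\]
Trivially $|K_\lambda|\lesssim\lambda$. Integrate \eqref{ph} along the segment from $z'$ to $z$. Since $\rho<1$, this gives
\begin{equation}\label{Phi}
\big|\partial_\xi^\nu\big(\Phi-(x-y)\cdot\xi+(t-t')a_0(\xi)\big)\big|\lesssim\ep|z-z'|\jb{x-y}^{-\rho}|\xi|^{1-|\nu|}.
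\end{equation}
Call $(z,z')$ \emph{conic} if $C^{-1}T\le|x-y|\le CT$, for a large fixed $C$. For other pairs $|\nabla_\xi\Phi|\gtrsim|z-z'|$, and therefore
\begin{equation}\label{nonconic}
|K_\lambda|\lesssim\lambda\jb N^{-2}.
\end{equation}
For conic pairs with $N\ge1$, and any amplitude $q$ supported in $\Gamma'\cap\{|\xi|\approx\lambda\}$, we have
\begin{equation}\label{osc}
\Big|\int e^{i\Phi}q\,d\xi\Big|\lesssim\sum_{j\le4}N^{-j/2}\int\lambda^j|\nabla^jq|\,\mathsf m^{-4}\,d\xi,\qquad\mathsf m=\jb{(\lambda/T)^{1/2}\nabla_\xi\Phi}.
\end{equation}
Indeed, in the variable $\zeta=(T/\lambda)^{1/2}\xi$ all derivatives of $\Phi$ of order at least two are bounded. Integrate by parts four times with $\jb{\nabla_\zeta\Phi}^{-2}(1-i\nabla_\zeta\Phi\cdot\nabla_\zeta)$.

Consider the convex set $\Gamma\cap\{\xi\cdot\theta\approx\lambda\}$. On its slices $\xi\cdot\theta=\mathrm{const}$, the Hessian of $\Phi$ is definite with eigenvalues of size $\gtrsim T/\lambda$, by \eqref{Phi}. So the gradient along a slice is injective, and we may use it as a variable. This gives
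\begin{equation}\label{rank2}
\int\mathsf m^{-3}\,d\xi\lesssim\lambda^3N^{-1}.
\end{equation}
We also have $\nabla^2\jb\xi\ge\jb\xi^{-3}$. If $T\ge\lambda^4$, then $T^{-\rho}\le\lambda^{-2}$, so the full Hessian of $\Phi$ is definite with eigenvalues of size $\gtrsim T\lambda^{-3}$. In that case $\int\mathsf m^{-4}d\xi\lesssim\lambda^9N^{-3/2}$. Hence, for all pairs,
\begin{equation}\label{disp}
|K_\lambda|\lesssim\lambda\jb N^{-1},\qquad\text{and}\qquad|K_\lambda|\lesssim T^{-1}N^{-1/4}\quad\text{if }N\ge\lambda^{24}.
\end{equation}

In the low frequency model $a_0$ is uniformly convex, so the same argument bounds the kernel by $\jb{\tau-\tau'}^{-3/2}$. By $TT^*$, $\F_b$ maps $L^2$ to $L^2_\tau L^\infty$. Bounds of this kind, with time exponent at least $2$, pass to profiles in $U^2$ atom by atom. Since $H^2\subset L^\infty$, we get $\|\tilde v\|_{L^2_\tau L^\infty}\lesssim1$. This means $\|v_\mu\|_{L^2L^\infty}\lesssim\mu^{1/2}$. Summing in $\mu$ and interpolating with $L^\infty L^2$ gives
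\begin{equation}\label{low}
\|P_1v\|_{L^2L^\infty\cap L^4L^4}\lesssim1 .
\end{equation}

By \eqref{disp}, $|K_\lambda|$ is bounded by a function of $T$ with integral $O(\log2\lambda)$. So $TT^*$ and \eqref{hirep} with $\chi=\chi_\lambda$ prove \eqref{log}.

Next, $\F_{b\chi_\lambda}(t)\F_{b\chi_\lambda}(t')^*$ has norm $O(\lambda^{-2})$ on $L^2$ and $O(T^{-1})$ from $L^1$ to $L^\infty$. Interpolation, the Hardy--Littlewood--Sobolev inequality and $TT^*$ give
\[
\|\nabla^j\F_{b\chi_\lambda}f\|_{L^4L^4}\lesssim\lambda^{j-1/2}\|f\|_{L^2(|\xi|\approx\lambda)}\qquad(j=0,1).
\]
Here the derivative only changes the amplitude. By \eqref{besov} and Minkowski's inequality, $\F_b$ maps $L^2$ to $L^4B^{1/2}_{4,2}$. Also $r\in L^4H^{3/2}\subset L^4B^{1/2}_{4,2}$. With \eqref{led1} and \eqref{low}, this proves \eqref{str}.

Finally let $H=\pm\Op(\omega)$. We have $\omega-\jb\xi=q^{jk}\xi_j\xi_k$ with real $q^{jk}\in\ep S^{-1,-\rho}$. So (H1) and (H2) hold with $H_\flat=\pm\Lambda$. The proofs of \eqref{str} and \eqref{log} then apply with $\Pi_\pm=1$ and $\Pi_\mp=0$.

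\section{The bilinear estimate}\label{s:bil}
We prove the following stronger form of \eqref{bil}.

\begin{thm}\label{thmbil}
If $B$ is null and $M$ is admissible of order $s$, then
\[
\|(M\varphi)^\dagger Bu\|\lesssim\|\varphi\|_{V^2_s}\|u\|_{U^2_1}.
\]
\end{thm}

Let $\pi(\xi)=\frac12(1+A\cdot\xi/|\xi|_G)$. This is an orthogonal projection depending on $z$. The null condition is used through
\begin{equation}\label{null}
\psi^\dagger B\pi(\xi)=(\pi(-\xi)\psi)^\dagger B .
\end{equation}
By \eqref{ph0},
\begin{equation}\label{Pipi}
\Pi_+(z,\nabla_x\phi)=\pi(\nabla_x\phi^0)+O(|\xi|^{-1}).
\end{equation}
Fix an amplitude $b$ from \eqref{hirep}, and let $\Sigma=\{\vartheta:|\vartheta|=1,\ \vartheta\cdot\theta\ge1/3\}$. Define $\T_\psi:L^2_\xi\to L^2_{t,x}$ by
\[
\T_\psi f=\psi^\dagger B\,\F_b(t)f .
\]
We may truncate $b$ to bounded frequencies, since all bounds are uniform in the truncation.

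\begin{lem}[Flux]\label{flux}
Let $I$ be an interval, and let $0\le\Theta(x)\le1$ be Lipschitz. Let $w$ be Lipschitz near $I\times\operatorname{supp}\Theta$, with $-\partial_tw=|\nabla w|_G\approx1$ almost everywhere. For continuous $g\ge0$,
\[
\int_I\!\int\Theta\,g(w)|\pi(-\nabla w)\psi|^2\lesssim\|g\|_{L^1}\Big(\sum_{t\in\partial I}\int\Theta|\psi(t)|^2+\int_I\!\int\big(|\nabla\Theta||\psi|^2+\Theta|\psi^\dagger L\psi|\big)\Big).
\]
\end{lem}

\begin{proof}
We have $\partial_t|\psi|^2+\partial_j(\psi^\dagger A^j\psi)=2\operatorname{Im}(\psi^\dagger L\psi)$. Multiply by $\Theta\int_{-\infty}^wg$ and integrate by parts. Then use $\partial_tw+A\cdot\nabla w=-2|\nabla w|_G\,\pi(-\nabla w)$.
\end{proof}

\begin{lem}[Unit times]\label{near}
If $I\subset J$ has length one, then $\|1_I\T_\psi\|\lesssim[\psi]$.
\end{lem}

\begin{proof}
Cover $\Omega_{1/2}$ by lattice cubes $Q$ of a small fixed size, with $2Q\subset\Omega_{1/4}$. Fix $Q$ and $z_0\in I\times Q$. Put $\tilde f=e^{i(\phi-\phi^0)(z_0,\cdot)}f$ and $w_\vartheta=\phi^0(\cdot,\vartheta)$. By \eqref{ph0}, \eqref{pol} and \eqref{Pipi}, on $I\times Q$ we have
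\[
e^{i\phi}bf=e^{i\phi^0}\pi(\nabla_x\phi^0)\,b\tilde f+O(\jb\xi^{-2}|f|).
\]
The $\xi$-integral of the error is $O(\|f\|_{L^2})$. In polar coordinates, the main term integrates to
\[
\int_\Sigma\pi(\nabla w_\vartheta)F_\vartheta(z,w_\vartheta(z))\,d\vartheta,\qquad F_\vartheta(z,w)=\int_0^\infty e^{irw}b(z,r\vartheta)\tilde f(r\vartheta)\,r^2dr .
\]
Let $g_\vartheta(w)=\sup_{z\in I\times Q}|F_\vartheta(z,w)|^2$. We have $\partial_t^\ell\partial_x^\gamma b=O(1/r)$ for $\ell\le1$. Apply the one-dimensional Sobolev inequality in each coordinate of $z$, and then Plancherel's theorem. This gives
\[
\|g_\vartheta\|_{L^1}\lesssim\int_0^\infty|f(r\vartheta)|^2r^2dr .
\]
Now use \eqref{null}, Lemma~\ref{flux} with $\Theta$ adapted to $2Q$, and Cauchy--Schwarz in $\vartheta$. We obtain
\[
\|\T_\psi f\|_{L^2(I\times Q)}^2\lesssim\|f\|_{L^2}^2\Big(\sum_{t\in\partial I}\int_{2Q}|\psi(t)|^2+\int_I\int_{2Q}\big(|\psi|^2+|\psi^\dagger L\psi|\big)\Big).
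\]
Sum over $Q$.
\end{proof}

The next lemma is the key estimate.

\begin{lem}[Gain from the light cone]\label{far}
For all $z'$, $\lambda$ and $T>0$, with $N=\lambda T$,
\[
\int_{T\le|t-t'|\le2T}|\psi(z)^\dagger BK_\lambda(z,z')|^2\,dz\lesssim T^{-1}\min(N,N^{-1})^{1/24}\,[\psi]^2 .
\]
\end{lem}

\begin{proof}
If $N\le1$ or $N\ge\lambda^{24}$, this follows from \eqref{disp}. Non-conic pairs are covered by \eqref{nonconic}. So let $1\le N\le\lambda^{24}$, and consider conic pairs with $x,y\in\Omega_{1/2}$. Put $\eta=N^{-1/12}$, so that $\eta\ge\lambda^{-2}$. We treat $t>t'$. For $t<t'$, replace the maximum below by a minimum.

Let $\Phi^0(z,\xi)=\phi^0(z,\xi)-\phi^0(z',\xi)$, and define on $J\times\Omega_{1/8}$
\[
w(z)=\max_{\vartheta\in\Sigma}\Phi^0(z,\vartheta).
\]
This function is Lipschitz. Wherever it is differentiable, $\nabla_zw=\nabla_z\phi^0(z,\vartheta_*)$ for every maximiser $\vartheta_*$. Hence $-\partial_tw=|\nabla w|_G\approx1$ almost everywhere.

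\emph{Step 1: almost stationary points.} Suppose that $|\nabla_\xi\Phi|\le\eta T$ at some $\xi\in\Gamma'$ with $|\xi|\approx\lambda$. Put $\vartheta_0=\xi/|\xi|$. By \eqref{ph0} and $\eta\ge\lambda^{-2}$, we have $|\nabla_\xi\Phi^0(z,\vartheta_0)|\lesssim\eta T$.

By homogeneity, the Hessian of $\Phi^0$ annihilates the radial direction. By \eqref{Phi} for $\phi^0$, it is at most $-cT/|\xi|$ on the orthogonal complement. Chords of $\Sigma$ lie in $\Gamma$ and are uniformly transversal to the radial direction. Taylor's formula and Euler's identity therefore give
\[
\Phi^0(z,\vartheta)\le\nabla_\xi\Phi^0(z,\vartheta_0)\cdot\vartheta-c'T|\vartheta-\vartheta_0|^2\qquad(\vartheta\in\Sigma),
\]
with equality at $\vartheta_0$. It follows that $|w(z)|\le C\eta T$ and $|\vartheta_*-\vartheta_0|\lesssim\eta^{1/2}$. By \eqref{pol}, \eqref{null} and \eqref{Pipi},
\[
\lambda|\psi(z)^\dagger Bb(z,\xi)|\lesssim|\pi(-\nabla w)\psi(z)|+\eta^{1/2}|\psi(z)| .
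\]

\emph{Step 2: a pointwise bound.} Apply \eqref{osc} with $q=\psi(z)^\dagger Bb(z,\xi)b(z',\xi)^*\chi_\lambda$. Where $|\nabla_\xi\Phi|>\eta T$ we have $\mathsf m\ge\eta N^{1/2}\ge N^{1/4}$. By \eqref{rank2}, this region and the terms with $j\ge1$ contribute $O(T^{-1}N^{-1/4}|\psi|)$. Step 1 applies to the rest. Thus, for almost every $z$,
\[
|\psi^\dagger BK_\lambda|\lesssim T^{-1}\big(1_{|w|\le C\eta T}|\pi(-\nabla w)\psi|+\eta^{1/2}|\psi|\big).
\]

\emph{Step 3: the flux.} Let $I=J\cap[t'+T,t'+2T]$ and $\ell=\eta^{1/2}T$. Since $\ell=TN^{-1/24}$, it remains to prove
\begin{equation}\label{cone}
\int_{I\times\Omega_{1/2}}1_{|w|\le C\eta T}|\pi(-\nabla w)\psi|^2\lesssim\ell\,[\psi]^2 .
\end{equation}
Take $\Theta=c_1(x)(1-\chi_0(x/\ell))$, with the cutoffs chosen between $0$ and $1$. Then $|\nabla\Theta|\lesssim1/\ell$. By Lemma~\ref{flux}, the region $|x|\ge2\ell$ contributes $O(\eta T(1+T/\ell)[\psi]^2)=O(\ell[\psi]^2)$.

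In the region $|x|\le2\ell$, the condition $|w|\le C\eta T$ implies $|w(t,0)|\lesssim\ell$. Since $w(t,0)$ decreases at a rate $\approx1$, this confines $t$ to an interval of length $O(\ell)$. So this region also contributes $O(\ell[\psi]^2)$, which proves \eqref{cone}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmbil}]
Let $[\psi],[\psi']\le1$. The kernel of $\T_\psi\T_{\psi'}^*$ is
\[
\sum_\lambda\psi(z)^\dagger BK_\lambda(z,z')B^*\psi'(z').
\]
Let $k_{\lambda,T}$ be the $\lambda$-th term restricted to $T\le|t-t'|<2T$, with $T$ dyadic. By Lemma~\ref{far}, for every interval $I'$,
\begin{equation}\label{HS}
\|k_{\lambda,T}\,1_{I'}(t')\|_{L^2_{z,z'}}\lesssim(|I'|/T)^{1/2}\min(\lambda T,(\lambda T)^{-1})^{1/48}.
\end{equation}

\emph{One function.} Take $\psi'=\psi$ and partition $J$ into unit intervals. The blocks of $\T_\psi\T_\psi^*$ belonging to equal or adjacent intervals form a bounded operator, by Lemma~\ref{near}. In all other blocks $T\ge1$. For fixed $\lambda$ and $T$, cut time into intervals of length $T$. Each of them interacts with $O(1)$ others. So by \eqref{HS} this part has operator norm $O((\lambda T)^{-1/48})$. Summing over $\lambda,T\ge1$ gives
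\begin{equation}\label{one}
\|\T_\psi\|\lesssim[\psi].
\end{equation}

\emph{Step functions.} Let $\psi=\sum_{k=1}^n1_{I_k}\psi_k$, with disjoint intervals $I_k\subset J$ and $[\psi_k]\le1$. Put $\T_k=1_{I_k}\T_{\psi_k}$. Suppose that $|I_l|\le|I_k|$, and let $d_{kl}=\operatorname{dist}(I_k,I_l)$. Sum \eqref{HS} over all $\lambda$ and all $T\ge d_{kl}/2$. With \eqref{one}, this gives
\[
\|\T_k\T_l^*\|^2\lesssim\min(1,|I_l|/d_{kl}).
\]
Fix $l$. Among the intervals on one side of $I_l$ that are at least as long as $I_l$, the $j$-th is at distance at least $(j-1)|I_l|$. Therefore
\[
\|\T_\psi\|^4=\|\T_\psi\T_\psi^*\|^2\le\sum_{k,l}\|\T_k\T_l^*\|^2\lesssim n\log2n .
\]
This bound passes to profiles $f\in U^2$ atom by atom. Now let $u$ be a free wave, and use \eqref{hirep} with $s=1$. The remainders and $P_1u$ are bounded in $L^2L^\infty$, while $\psi$ is bounded in $L^\infty L^2$. Hence
\begin{equation}\label{steps}
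\|\psi^\dagger Bu\|\lesssim(n\log2n)^{1/4}\|u(0)\|_{H^1}.
\end{equation}

\emph{Conclusion.} Let $\|\varphi\|_{V^2_s}\le1$. Approximate $U(0,t)\varphi(t)$ by a step function that is updated whenever the $H^s$ error exceeds $2^{-j}$. It has at most $1+4^j$ steps. Taking differences writes $U(0,t)\varphi(t)$ as a sum over $j\ge0$ of step functions with $O(4^j)$ steps, each of size $O(2^{-j})$. By \eqref{led1} and \eqref{steps},
\[
\|(M\varphi)^\dagger Bu\|\lesssim\sum_{j\ge0}2^{-j}\big(4^j(j+1)\big)^{1/4}\|u(0)\|_{H^1}\lesssim\|u(0)\|_{H^1}.
\]
The estimate extends to $u\in U^2_1$ atom by atom.
\end{proof}

This completes the proof of Theorem~\ref{thm2}.

\section{Proof of Theorem \ref{thm1}}\label{s:nl}
From now on time ranges over $\R$. Let $Y=C_0(\R;H^1)\cap L^2B^{3/2}_{2,1}$, where $C_0$ means continuous and vanishing at $\pm\infty$. Let $X$ be the Banach space of $\psi\in C(\R;H^1)$ with
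\[
\|\psi\|_X=\|\psi\|_{U^2_1+Y}+\|L\psi\|_{L^2H^{1/2}}<\infty .
\]
We have $Y\subset L^2L^\infty\cap L^4H^{5/4}$. By \eqref{str} and $V^2\subset U^4$,
\begin{equation}\label{emb}
X\subset L^\infty H^1\cap L^4B^{1/2}_{4,2},\qquad V^2_{-1}\subset L^\infty H^{-1}\cap L^4B^{-3/2}_{4,2}.
\end{equation}

\begin{lem}\label{dens}
If $B$ is null, then $\|\psi_1^\dagger B\psi_2\|_{H^1(\R^{1+3})}\lesssim\|\psi_1\|_X\|\psi_2\|_X$.
\end{lem}

\begin{proof}
The $L^2$ bound follows from $X\subset L^4_{t,x}$. We have $\partial_t=-i(H+L)$, and $B^*$ is null. By symmetry it is enough to bound $(M\psi_1)^\dagger B\psi_2$ for $M\in\{\partial_j,H\}$, and $(L\psi_1)^\dagger B\psi_2$. Write $\psi_i=u_i+n_i$ with $u_i\in U^2_1$ and $n_i\in Y$.

Theorem~\ref{thmbil} controls $(Mu_1)^\dagger Bu_2$. The term $(Mu_1)^\dagger Bn_2$ lies in $L^\infty L^2\cdot L^2L^\infty$. The terms $(Mn_1)^\dagger B\psi_2$ and $(L\psi_1)^\dagger B\psi_2$ lie in $L^2L^3\cdot L^\infty L^6$.
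\end{proof}

For scalar $h$, define the paraproduct and its remainder by
\[
T_hg=\sum_{\lambda\ge8}(P_{\le\lambda/8}h)P_\lambda g,\qquad T'_hg=hg-T_hg=\sum_\lambda(P_\lambda h)P_{\le4\lambda}g .
\]
The inequalities of Bernstein and H\"older give the following bounds at fixed time:
\begin{gather}
\|T_hg\|_{H^1}\lesssim\|h\|_{H^{1/2}}\|g\|_{H^2},\qquad\|T_hg\|_{B^{3/2}_{2,1}}\lesssim\|h\|_{H^1}\|g\|_{H^2},\label{p1}\\
\|T_hg\|_{H^1}\lesssim\|h\|_{H^1}\|g\|_{H^{3/2}},\qquad\|T_hg\|_{B^s_{4/3,2}}\lesssim\|h\|_{L^2}\|g\|_{B^s_{4,2}},\label{p2}\\
\|T'_hg\|_{B^{1/2}_{4/3,2}}\lesssim\|h\|_{H^1}\|g\|_{B^{-1/2}_{4,2}}.\label{p3}
\end{gather}
If $A(x)$ is bounded with all its derivatives, then also
\begin{equation}\label{p4}
\|[A,T_h]g\|_{B^{3/2}_{4/3,2}}\lesssim\|h\|_{L^2}\|g\|_{B^{1/2}_{4,2}}.
\end{equation}
Indeed, $[A,T_h]=\sum(P_{\le\lambda/8}h)[A,P_\lambda]$. The standard commutator estimate, and the smoothness of $A$ when $\lambda\not\approx\lambda'$, give
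\[
\|[A,P_\lambda]P_{\lambda'}g\|_{W^{j,4}}\lesssim\lambda^{j-1}\min(\lambda/\lambda',\lambda'/\lambda)\|P_{\lambda'}g\|_{L^4}.
\]
Now \eqref{p4} follows from \eqref{besov} with $j=2$.

\begin{lem}\label{pot}
Let $B$ be null, $h\in H^1(\R^{1+3})$ and $\psi\in X$. The solution of $L\Psi=hB\psi$, $\Psi(0)=0$, satisfies
\[
\|\Psi\|_X\lesssim\|h\|_{H^1(\R^{1+3})}\|\psi\|_X .
\]
\end{lem}

\begin{proof}
By density assume that $h\in C_c^\infty$. Normalise both norms on the right to be $1$. By the trace theorem, $h$ is bounded in $L^\infty H^{1/2}$. Since $H^1\cdot H^1\subset H^{1/2}$ on $\R^3$, we have $\|hB\psi\|_{L^2H^{1/2}}\lesssim1$. It remains to bound $\Psi$ in $U^2_1+Y$.

\emph{The normal form.} The operator $H$ is an $O(\ep)$ perturbation of $\alpha\cdot D+\beta$. By a Neumann series, $H^{-1}$ exists and gains one derivative on $H^{1/2}$, $H^1$ and $B^{1/2}_{4,2}$. Put
\[
k=(2H)^{-1}\psi,\qquad n=T_hBk .
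\]
Then $k$ is bounded in $L^\infty H^2\cap L^4B^{3/2}_{4,2}$, and \eqref{p1} gives $\|n\|_Y\lesssim1$.

Because $B$ is null,
\[
LB=B(L+2H)-C,\qquad C=B(\beta+W)+(\beta+W)B .
\]
Also $Lk=(2H)^{-1}L\psi-iH^{-1}\dot Hk$. Hence $Ln=T_hB\psi+F_1+F_2$, where
\[
F_1=T_hB(2H)^{-1}L\psi,\qquad F_2=[L,T_h]Bk-T_h(iBH^{-1}\dot H+C)k .
\]
With $H^0=\frac12(D_jA^j)+W$, the commutator is
\[
[L,T_h]=iT_{\partial_th}-A^jT_{D_jh}-[A^j,T_h]D_j-[H^0,T_h].
\]
By \eqref{p2}, \eqref{p4} and H\"older's inequality in time,
\begin{equation}\label{F12}
\|F_1\|_{L^1H^1}+\|F_2\|_{L^{4/3}B^{3/2}_{4/3,2}}\lesssim1 .
\end{equation}

\emph{Duality.} Let $F=T_h'B\psi-F_1-F_2$. It lies in $L^1H^1$ because $h\in C_c^\infty$. We have
\[
\Psi=n-U(t,0)n(0)-i\int_0^tU(t,\tau)F(\tau)\,d\tau .
\]
By \eqref{dual} and unitarity, it suffices to show that $|\iint\varphi^\dagger F|\lesssim1$ whenever $\|\varphi\|_{V^2_{-1}}\le1$. For $F_1$ and $F_2$ this follows from \eqref{emb} and \eqref{F12}.

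For the remaining term, write $\varphi=\varphi_0-\sum_j\partial_j\varphi_j$, where $\varphi_0=\Lambda^{-2}\varphi$ and $\varphi_j=\partial_j\Lambda^{-2}\varphi$. Put $h_0=h$ and $h_j=\partial_jh$. Then
\[
\iint\varphi^\dagger T'_hB\psi=\sum_{j=0}^3\iint h_j\,\varphi_j^\dagger B\psi-\sum_{j=0}^3\iint\varphi_j^\dagger T_{h_j}B\psi+\sum_{j=1}^3\iint\varphi_j^\dagger T'_hB\partial_j\psi .
\]
Each $\varphi_j$ is an admissible operator of order $-1$ applied to $\varphi$. By Theorem~\ref{thmbil} and $Y\subset L^2L^\infty$, we have $\|\varphi_j^\dagger B\psi\|\lesssim1$. This bounds the first sum. In the other two sums, $\varphi_j$ is bounded in $L^4B^{-1/2}_{4,2}$. It is paired with a function that is bounded in $L^{4/3}B^{1/2}_{4/3,2}$, by \eqref{emb}, \eqref{p2} and \eqref{p3}.
\end{proof}

Apply Lemma~\ref{pot} with $h=\kappa\psi_1^\dagger B_1\psi_2$, and use Lemma~\ref{dens}. The Duhamel term of \eqref{NLD} is then the diagonal of a bounded real-trilinear map $X^3\to X$. The contraction principle gives existence, uniqueness in a small ball, and analytic dependence.

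Write the solution as $\psi=u+n$ with $u\in U^2_1$ and $n\in Y$. Then $U(0,t)u(t)$ has limits $\psi_\pm$ in $H^1$, and $n(t)\to0$ in $H^1$. Since $U(t,0)$ is uniformly bounded on $H^1$, the solution scatters. \qed

\section{Proof of Theorem \ref{thm3}}
(1) The hypotheses are invariant under time translation. By \eqref{str} and \eqref{log} with $s=0$ and $s=2$, the free wave $u=U(t,t_0)P_{\lambda'}f$ satisfies
\[
\|P_\lambda u\|_{L^\infty L^2}+\lambda^{-1}(\log2\lambda)^{-1/2}\|P_\lambda u\|_{L^2L^\infty}\lesssim\min(1,(\lambda'/\lambda)^2)\|P_{\lambda'}f\|_{L^2}.
\]
Summing in $\lambda$ and $\lambda'$ gives $\|U(t,t_0)f\|_{L^\infty\mathcal B\cap L^2L^\infty}\lesssim\|f\|_{\mathcal B}$.

The usual paraproduct decomposition gives $\|fg\|_{\mathcal B}\lesssim\|f\|_{\mathcal B}\|g\|_{L^\infty}+\|f\|_{L^\infty}\|g\|_{\mathcal B}$. Multiplication by $\kappa$ is bounded on $\mathcal B$. Hence
\[
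\|\mathcal N(\psi)\|_{L^1\mathcal B}\lesssim\|\psi\|_{L^2L^\infty}^2\|\psi\|_{L^\infty\mathcal B},
\]
with the corresponding bound for differences. Minkowski's inequality and the contraction principle give the solution. It scatters because $\mathcal N(\psi)\in L^1\mathcal B$. The same inequality holds with $H^s$ in place of $\mathcal B$. Applied to the Picard iterates, it gives boundedness in $H^s$, and then scattering in $H^s$.

(2) We adapt the counterexample of \cite{KM}. Here $U(t,0)=e^{-it(\alpha\cdot D+\beta)}$. A $C^3$ extension would imply, for free waves $\psi$ with $H^\infty$ data,
\[
\Big\|\int_0^1U(0,t)(|\psi|^2\psi)\,dt\Big\|_{H^1}\lesssim\|\psi(0)\|_{H^1}^3 .
\]
Take $\psi=\varphi+e^{i\tau}u$, where $\varphi$ and $u$ are free waves normalised in $H^1$. The Fourier coefficient of $e^{i\tau}$ in $|\psi|^2\psi$ is $(|\varphi|^2+|u|^2)u+(\varphi^\dagger u)\varphi$. Its pointwise pairing with $u$ is at least $|\varphi|^2|u|^2$. Removing the normalisation gives
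\[
\int_0^1\!\int|\varphi|^2|u|^2\lesssim\|\varphi(0)\|_{H^1}^2\|u(0)\|_{H^1}\|u(0)\|_{H^{-1}}.
\]
Let $\mathsf e$ be a unit spinor with $\alpha^1\mathsf e=\mathsf e$. Take $u(0)=e^{i\lambda x_1}g(x)\mathsf e$ with $g$ Schwartz and $\|g\|_{L^2}=1$. As $\lambda\to\infty$, the product of the two norms of $u(0)$ tends to $1$, and $|u(t,x)|\to|g(x_1-t,x_2,x_3)|$ in $L^2$. Letting $|g|^2$ tend to a Dirac mass, we get
\begin{equation}\label{trace}
\int_0^1|\varphi(t,t,0,0)|^2dt\lesssim\|\varphi(0)\|_{H^1}^2 .
\end{equation}

Now let $\varphi(0)$ have Fourier transform $\xi_1^{-2}1_S(\xi)\Pi_+(\xi)\mathsf e$, where
\[
S=\{10\le\xi_1\le R,\ \xi_2^2+\xi_3^2\le\xi_1\}.
\]
Then $\|\varphi(0)\|_{H^1}^2\lesssim\log R$. On $S$ we have $0\le\jb\xi-\xi_1\le1$ and $\mathsf e^\dagger\Pi_+\mathsf e\ge1/2$. So for $0\le t\le1$ and large $R$,
\[
\operatorname{Re}\mathsf e^\dagger\varphi(t,t,0,0)\gtrsim\int_S\xi_1^{-2}\,d\xi\gtrsim\log R .
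\]
This contradicts \eqref{trace} as $R\to\infty$. \qed

\begin{thebibliography}{99}
\bibitem{BH} I. Bejenaru and S. Herr, \emph{The cubic Dirac equation: small initial data in $H^1(\R^3)$}, Comm. Math. Phys. 335 (2015), 43--82.
\bibitem{BC} N. Bournaveas and T. Candy, \emph{Global well-posedness for the massless cubic Dirac equation}, Int. Math. Res. Not. (2016), 6735--6828.
\bibitem{CSM} F. Cacciafesta, A.-S. de Suzzoni and L. Meng, \emph{Strichartz estimates for the Dirac equation on asymptotically flat manifolds}, arXiv:2203.16096.
\bibitem{CH} T. Candy and S. Herr, \emph{The massless and the non-relativistic limit for the cubic Dirac equation}, arXiv:2308.12057.
\bibitem{CHN} T. Candy, S. Herr and K. Nakanishi, \emph{Global existence and scattering of large solutions of the cubic Dirac equation}, arXiv:2611.27672.
\bibitem{Cho} Y. Cho, \emph{Scattering for cubic and Yukawa--Hartree Dirac equations with polynomially decaying spacetime metrics}, arXiv:2611.17593.
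\bibitem{Cor} S. Coriasco, \emph{Fourier integral operators in SG classes I: composition theorems and action on SG Sobolev spaces}, Rend. Sem. Mat. Univ. Politec. Torino 57 (1999), 249--302.
\bibitem{HHK} M. Hadac, S. Herr and H. Koch, \emph{Well-posedness and scattering for the KP-II equation in a critical space}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 917--941; erratum, 27 (2010), 971--972.
\bibitem{HH} S. Herr and S. Hong, \emph{Strichartz estimates for the half Klein-Gordon equation on asymptotically flat backgrounds and applications to cubic Dirac equations}, arXiv:2502.13670.
\bibitem{Hong} S. Hong, \emph{Global solutions to cubic Dirac and Dirac-Klein-Gordon systems on spacetimes close to the Minkowski space}, arXiv:2508.00122.
\bibitem{IK} H. Isozaki and H. Kitada, \emph{Modified wave operators with time-independent modifiers}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 32 (1985), 77--104.
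\bibitem{KM} S. Klainerman and M. Machedon, \emph{Space-time estimates for null forms and the local existence theorem}, Comm. Pure Appl. Math. 46 (1993), 1221--1268.
\bibitem{KR} S. Klainerman and I. Rodnianski, \emph{Bilinear estimates on curved space-times}, J. Hyperbolic Differ. Equ. 2 (2005), 279--291.
\bibitem{MNNO} S. Machihara, M. Nakamura, K. Nakanishi and T. Ozawa, \emph{Endpoint Strichartz estimates and global solutions for the nonlinear Dirac equation}, J. Funct. Anal. 219 (2005), 1--20.
\bibitem{MNO} S. Machihara, K. Nakanishi and T. Ozawa, \emph{Small global solutions and the nonrelativistic limit for the nonlinear Dirac equation}, Rev. Mat. Iberoam. 19 (2003), 179--194.
\bibitem{MT} J. Metcalfe and D. Tataru, \emph{Global parametrices and dispersive estimates for variable coefficient wave equations}, Math. Ann. 353 (2012), 1183--1237.
\bibitem{Sh} J. Shatah, \emph{Normal forms and quadratic nonlinear Klein-Gordon equations}, Comm. Pure Appl. Math. 38 (1985), 685--696.
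\bibitem{SS} H. Smith and C. Sogge, \emph{Null form estimates for $(1/2,1/2)$ symbols and local existence for a quasilinear Dirichlet-wave equation}, Ann. Sci. \'Ecole Norm. Sup. (4) 33 (2000), 485--506.
\bibitem{Ta} D. Tataru, \emph{Null form estimates for second order hyperbolic operators with rough coefficients}, in Harmonic Analysis at Mount Holyoke, Contemp. Math. 320, Amer. Math. Soc., 2003.
\end{thebibliography}
\end{document}
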